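\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathfrak{C}}
\newcommand{\Cw}{\mathcal{C}_w}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[Zeros forced by large partial sums]{Sharp counts for the zeros of $L$-functions forced by large partial sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L(s,\pi)$ have analytic conductor $\CC$ and satisfy a weak Ramanujan hypothesis, and suppose that the sum of its first $x$ coefficients is large. We find a point on the line $\re(s)=1$ about which the disc of radius $r$ contains at least $(1/\pi-\epsilon)r\log x$ zeros for most $r$ in a natural range. At the remaining radii, beyond an explicit threshold, we lose only a factor of order $\log(\log\CC/\log x)$. This improves a theorem of Kerr, Klurman, and Thorner. We construct Euler products which show that, under the hypotheses we use, the logarithm and our leading constants are best possible.
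\end{abstract}
\maketitle

\section{Introduction and statement of the main results}

Let $\chi$ be a primitive character modulo $q$. Granville and Soundararajan \cite{GS01} showed that the generalized Riemann hypothesis (GRH) gives $\sum_{n\le x}\chi(n)=o(x)$ once $\log x/\log\log q\to\infty$, and that no wider range is possible. In \cite{GS18} they measured how badly GRH must fail when the sum is large. If $x=q^{\vartheta}$, then a proportion $\gg\vartheta^2$ of the zeros in some window of bounded height have real part at least $\frac34$. Their method has been carried over to cusp forms \cite{FGGHT} and to zeta sums \cite{DWWZ}. Kerr, Klurman, and Thorner \cite{KKT} raised the proportion to $\gg_\delta\vartheta^{1+\delta}$ for a wide class of $L$-functions, and theirs is the strongest result of this kind known to us. (For Dirichlet $L$-functions, the zero-free half-plane announced in \cite{OpenAI} rules out such large sums altogether. We know of no analogue for general $L$-functions of higher degree, and we do not use that work.)

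Our main theorem has the following special case.

\begin{corollary}\label{cor:cusp}
Let $\vartheta\in(0,\frac12]$, and let $\lambda_f(n)$ be the normalized Hecke eigenvalues of a cuspidal eigenform $f$ on $\mathrm{SL}_2(\Z)$ whose weight $k$ is large in terms of $\vartheta$. If $x=k^{\vartheta}$ and $|\sum_{n\le x}\lambda_f(n)|\ge x(\log x)^{4/5}$, then, with an absolute implied constant,
\[
\#\{\rho\colon L(\rho,f)=0,~|\rho-1|<\tfrac14\}\gg\frac{\vartheta}{\log(1/\vartheta)}\log k.
\]
\end{corollary}

The general statement concerns the class of $L$-functions used in \cite{KKT}, which goes back to Soundararajan \cite{Sound}. For a multiplicative function $f$, write
\[
S(x,f)=\sum_{n\le x}f(n),\qquad F(s)=\sum_{n\ge1}\frac{f(n)}{n^s},\qquad -\frac{F'}{F}(s)=\sum_{n\ge1}\frac{a_f(n)\Lambda(n)}{n^s}.
\]
We say that $f\in\Cw(\kappa)$ if, for some constant $A_0$,
\begin{equation}\label{eq:WR}
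\sum_{X<n\le eX}\frac{|a_f(n)|^2\Lambda(n)}{n}\le\kappa^2+\frac{A_0}{\log eX}\qquad(X\ge1).
\end{equation}
The class $\mathfrak{S}(m)$ consists of the Euler products
\[
L(s,\pi)=\sum_{n\ge1}\frac{\lambda_\pi(n)}{n^s}=\prod_p\prod_{j=1}^m\Big(1-\frac{\alpha_{j}(p)}{p^s}\Big)^{-1},\qquad|\alpha_j(p)|\le p^{1-1/m},
\]
with two properties. First, $\lambda_\pi\in\Cw(\kappa)$ for some $\kappa\ge1$. Second, for some $q\ge1$ and some $\mu_j$ with $\re\mu_j\ge\frac1m-1$, the function $\Lambda(s,\pi)=(q/\pi^m)^{s/2}L(s,\pi)\prod_{j\le m}\Gamma(\frac{s+\mu_j}2)$ is entire of order $1$ and is a unimodular multiple of $\overline{\Lambda(1-\bar s,\pi)}$. We put $\CC=q\prod_j(|\mu_j|+3)$ and $S(x,\pi)=S(x,\lambda_\pi)$. Counting zeros with multiplicity, as we always do, let
\[
Z_\phi(L)=\#\Big\{\rho\colon L(\rho,\pi)=0,~|1+i\phi-\rho|<\frac{L}{\log x}\Big\}.
\]

Suppose that $|S(x,\pi)|=x(\log x)^{\kappa-1}/N$, where $\exp((\log\CC)^{1-1/(50m)})\le x\le\sqrt{\CC}$ and $N\le(\log x)^{1/(100m)}$. For discs of bounded radius, \cite[Theorem 1.3]{KKT} provides $\phi\ll N$ with
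\begin{equation}\label{eq:KKT}
Z_\phi(L)\gg_\delta L\Big(\frac{\log\CC}{\log x}\Big)^{-\delta}\quad\text{when}\quad L\gg_\delta N^{2/\ell_\kappa}\Big(\frac{\log\CC}{\log x}\Big)^{1-\delta}.
\end{equation}
Here $\delta\in(0,\frac12]$ and $\ell_\kappa=\min\{\kappa(1-\sqrt{2/\pi}),1\}+\frac1{1000}$. One would like to have $Z_\phi(L)\gg L$. We prove this for most $L$, and we determine the loss for the others.

\begin{theorem}\label{thm:main}
Let $\epsilon\in(0,\frac14]$ and $L(s,\pi)\in\mathfrak{S}(m)$. There are constants $c_1,c_2\ge3$, depending only on $\epsilon$, $\kappa$, $A_0$, and $m$, with the following property. Let $x,N\ge2$, and suppose that
\[
|S(x,\pi)|\ge\frac{x(\log x)^{\kappa-1}}{N}.
\]
Put $A=c_1+\log\CC/\log x$. Then there is a real $\phi$ with $|\phi|\le N^{O(1)}$ such that:
\begin{enumerate}[\rm(i)]
\item for every $L\in[c_2(\log A)(\log N),\frac14\log x]$,
\[
Z_\phi(L)\ge\Big(\frac\pi4-\epsilon\Big)\frac{L}{\log A};
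\]
\item for every $L\in[\log N,\frac14\log x]$ outside a set $\mathcal E$ with $\int_{\mathcal E}dL/L\le(1+\epsilon)\log\log A$,
\[
Z_\phi(L)\ge\Big(\frac1\pi-\epsilon\Big)L.
\]
\end{enumerate}
If $N\le(\log x)^{\kappa/10}$, then $\phi\ll N$. If in addition $\lambda_\pi$ is real, then $\phi\ll N^{28/(3\kappa)}/\log x$.
\end{theorem}

\begin{remark}
Part (i) replaces each power of $N$ and of $\log\CC/\log x$ in \eqref{eq:KKT} by a logarithm. It also removes the restrictions on $x$ and $N$. Thus $x$ may be a large power of $\log\CC$, and if $x=\CC^\vartheta$, then $N$ may be a small power of $x$. Since $28/(3\kappa)<2/\ell_\kappa$, we recover the assertion in \cite{KKT} that $\phi=0$ is permissible for real coefficients.
\end{remark}

For discs that are not too small, we can dispense with \eqref{eq:WR}, which is not known uniformly for automorphic forms.

\begin{theorem}\label{thm:aut}
Let $m\ge2$, and let $\pi$ be any cuspidal automorphic representation of $\mathrm{GL}_m(\mathbb{A}_{\mathbb Q})$ with unitary central character. Let $2\le x\le\CC$ and $N\ge\CC^{1/\log\log\CC}$. If $|S(x,\pi)|\ge x/N$, then {\rm(i)} and {\rm(ii)} hold for some $|\phi|\le N^{O(1)}$, with $c_1$ and $c_2$ depending only on $\epsilon$ and $m$.
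\end{theorem}

In particular, let $\vartheta\in(0,\frac12]$ be fixed, let $\CC$ be large, and let $x=\CC^\vartheta$. For a suitable $c=c(m)>0$, the bound $|S(x,\pi)|\ge x^{1-c/\log(1/\vartheta)}$ forces $\gg\vartheta\log\CC/\log(1/\vartheta)$ zeros into a disc of radius $\frac14$ centered on the line $\re(s)=1$.

Our estimates also give decay of Dickman type when there are few zeros.

\begin{corollary}\label{cor:few}
Let $L(s,\pi)\in\mathfrak{S}(m)$, $x\ge2$, and $0<r\le\frac14$, and let $D\ge1$ be an integer. Suppose that each disc $|s-1-it|<r$ with $|t|\le x$ contains fewer than $D$ zeros. There are $c_3,c_4>0$, depending only on $\kappa$, $A_0$, and $m$, such that
\[
|S(x,\pi)|\le x(\log x)^{\kappa-1}\Big(\frac Du\Big)^{c_3u}\quad\text{whenever}\quad u:=\frac{r\log x}{\log(3+r\log(\CC x)/D)}\ge c_4D.
\]
\end{corollary}

With $D=1$ and $r$ fixed, this gives cancellation as $\log x/\log\log\CC\to\infty$. That is the optimal range, found under GRH in \cite{GS01} for characters and in \cite{Lamzouri} for cusp forms.

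We use the functional equation only to bound $L(s,\pi)$. What we really prove is the following.

\begin{theorem}\label{thm:gen}
Let $\epsilon\in(0,\frac14]$, $\kappa\ge1$, and $f\in\Cw(\kappa)$. There are constants $c_0=c_0(\kappa,A_0)$ and $c_j=c_j(\epsilon,\kappa,A_0)$, $j=1,2$, with the following property. Let $x,N\ge2$ and $A\ge c_1$. Suppose that $|S(x,f)|\ge x(\log x)^{\kappa-1}/N$ and that
\begin{equation}\label{eq:growth}
F\text{ is holomorphic with }|F(s)|\le x^A\text{ in the region }\re(s)\ge\tfrac23,~|\im(s)|\le N^{c_0}.
\end{equation}
Then all the conclusions of Theorem~\ref{thm:main} hold for the zeros of $F$.
\end{theorem}

In this form the result is best possible.

\begin{theorem}\label{thm:sharp}
Let $\epsilon\in(0,\frac14]$, and let $N$ and $A$ be sufficiently large in terms of $\epsilon$. Let $0<r\le\frac14$ and $T\ge1$. For each of {\rm(a)}, {\rm(b)}, {\rm(c)} below, there are arbitrarily large $x$, and for each such $x$ a real completely multiplicative $f\in\Cw(1)$ with $A_0$ absolute, such that the following holds. We have $|S(x,f)|\ge x/N$, the function $F$ is holomorphic for $\re(s)>\frac35$, and $|F(s)|\le x^A$ for $\re(s)\ge\frac23$, $|\im(s)|\le(\log x)^{1/3}$. Moreover, the zeros of $F$ satisfy
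\begin{enumerate}[\rm(a)]
\item $\#\{\rho\colon|\rho-1|\le r\}\le(\frac\pi4+\epsilon)r\log x/\log A$;
\item $\#\{\rho\colon\re\rho\ge1-r,~|\im\rho|\le T\}\le(1+\epsilon)r\log x/\log A$;
\item $\#\{\rho\colon|\rho-1|\le r'\}\le(\frac1\pi+\epsilon)r'\log x$ for all $r'\in[r,\frac14]$.
\end{enumerate}
\end{theorem}

\begin{remark}
For these functions Theorem~\ref{thm:gen} gives $\phi\ll_N1/\log x$. So (a) shows that the constant $\pi/4$ is sharp, and (c) with $r$ small shows that $1/\pi$ is sharp. By (a) with $r=\frac14$ and $\epsilon$ small, $\mathcal E$ may have to contain $[\log x/\log A,\frac15\log x]$, which has logarithmic measure $\log\log A-O(1)$. By (b), the bound $Z_\phi(L)\gg L$ can fail even if $\phi$ is allowed to depend on $L$; this freedom gains at most a factor $4/\pi$ in (i).

We do not claim a functional equation for these examples, so we do not prove optimality within $\mathfrak S(m)$. By Corollary~\ref{cor:few}, examples of this kind in $\mathfrak S(m)$ would contradict GRH.
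\end{remark}

The proof passes through the rate at which $\log|F|$ grows to the left of $1+i\phi$. A large partial sum makes this rate at least about $\log x$. We show this with the mean square argument of Hal\'asz \cite{Halasz} and a Gaussian partition of unity, avoiding the Lipschitz estimates used in \cite{GS18,KKT}. To pass from growth to zeros, we compare $F$ at points reflected in a vertical line. That comparison, like the use of Gaussian weights, is taken from \cite{GS18}. In place of the hybrid Euler--Hadamard product of \cite{KKT}, we apply the two-constants theorem to the remainder in Landau's formula for $F'/F$. Part (i) then follows from a local form of Fej\'er's inequality, and part (ii) from an iteration over scales. The density $1/\pi$ already occurs in Heath-Brown's description of the zeros forced by an extremal least quadratic nonresidue \cite[Appendix 2]{DMV}.

We write $s=\sigma+it$. Implied constants may depend on $\kappa$, $A_0$, and $m$, and other dependence is indicated. Since $N\ge2$, constant factors can be absorbed into $N^{O(1)}$.

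\section{Mean values of multiplicative functions}\label{sec:mean}

In Sections \ref{sec:mean}--\ref{sec:proof} we put $y=\log x$ and $\sigma_0=1+1/y$.

\subsection{Preliminary estimates}
The first lemma is close to estimates in \cite{Sound}. We include the proof because we need it for some $\kappa<1$.

\begin{lemma}\label{lem:basic}
Let $\kappa>\frac12$ and $f\in\Cw(\kappa)$. For $X\ge1$, $1<\sigma\le2$, and $v,t_1,t_2\in\R$,
\begin{gather}
\sum_{n\le X}|a_f(n)|\Lambda(n)\ll X,\qquad\frac{F'}F(s)\ll\frac1{\sigma-1},\label{eq:b1}\\
\sum_{n\ge1}\frac{|f(n)|}{n^\sigma}\ll(\sigma-1)^{-\kappa},\qquad\sum_{n\le X}|f(n)|\ll X(\log2X)^{\kappa-1},\label{eq:b2}\\
\int_v^{v+1}|F(s)|^2dt\ll(\sigma-1)^{1-2\kappa},\qquad\int_v^{v+1}\Big|\frac{F'}F(s)\Big|^2dt\ll\frac1{\sigma-1},\label{eq:b3}\\
F(\sigma+it_1)F(\sigma+it_2)\ll(\sigma-1)^{-3\kappa/2}|\zeta(\sigma+i(t_1-t_2))|^{\kappa/2}.\label{eq:b4}
\end{gather}
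\end{lemma}

\begin{proof}
The Cauchy--Schwarz inequality and \eqref{eq:WR} give \eqref{eq:b1}. Let $w_n=\Lambda(n)/(n^\sigma\log n)$. Summing \eqref{eq:WR} over $X=e^j$ gives $\sum|a_f(n)|^2w_n\le\kappa^2\log\frac1{\sigma-1}+O(1)$. Since $2|a_f(n)|\le|a_f(n)|^2/\kappa+\kappa$ and $\sum|f(n)|n^{-\sigma}\le\exp(\sum|a_f(n)|w_n)$, the first bound in \eqref{eq:b2} follows. The identity $f\log=f*(a_f\Lambda)$ now gives
\[
\sum_{n\le X}|f(n)|\log n\ll X\sum_{d\le X}\frac{|f(d)|}d\ll X(\log2X)^\kappa,
\]
and partial summation gives the second. By Plancherel's theorem,
\[
\int_{\R}\Big|\frac{F(s)}s\Big|^2dt=2\pi\int_0^\infty|S(e^u,f)|^2e^{-2\sigma u}du\ll(\sigma-1)^{1-2\kappa}.
\]
Applying this to $f(n)n^{-iv}$, and treating $F'/F$ in the same way with \eqref{eq:b1}, we obtain \eqref{eq:b3}. Finally, with $\theta=\frac12(t_1-t_2)\log n$,
\[
|a_f(n)(n^{-it_1}+n^{-it_2})|=2|a_f(n)\cos\theta|\le\frac{|a_f(n)|^2}\kappa+\frac\kappa2+\frac\kappa2\cos2\theta.
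\]
Multiplying by $w_n$, summing, and exponentiating gives \eqref{eq:b4}.
\end{proof}

\begin{lemma}\label{lem:short}
If $\kappa\ge1$, $f\in\Cw(\kappa)$, and $1/x\le h\le\frac12$, then
\[
\sum_{x<n\le e^hx}|f(n)|\ll h^{1/(4\kappa^2)}xy^{\kappa-1}.
\]
\end{lemma}

\begin{proof}
By \cite[Lemma 3.3]{Sound}, the sum is $\ll h^{1/2}xy^{\kappa^2/2}$, which suffices if $h\le y^{-2\kappa^2}$. Otherwise we bound it by
\[
\frac1y\sum_{d\le2x}|f(d)|\sum_{x/d<k\le e^hx/d}|a_f(k)|\Lambda(k).
\]
The inner sum is always $\ll x/d$. For $d\le h^2x$ it is $\ll h^{1/2}x/d$, by \eqref{eq:WR} and the Cauchy--Schwarz and Brun--Titchmarsh inequalities. By \eqref{eq:b2}, the total is $\ll xy^{\kappa-1}(h^{1/2}+y^{-1}\log\frac1h)$. This suffices because $y^{-1}\le h^{1/(2\kappa^2)}$.
\end{proof}

\subsection{The frequencies that carry a large sum}
We treat two cases together.
\begin{itemize}
\item[(W)] We have $\kappa\ge1$, $f\in\Cw(\kappa)$, and $|S(x,f)|\ge xy^{\kappa-1}/N$. Here we put $H=1$.
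\item[(R)] We have $f=\lambda_\pi$, with $\pi$, $x$, and $N$ as in Theorem~\ref{thm:aut}. Here we put $H=\log N$.
\end{itemize}
In both cases $H\le2\log N$. Given $h\in(0,\frac12]$, define
\[
W(s)=\frac{e^{hs}-1}{hs^2},\qquad K(s)=(FW)'(s)\,x^{s-\sigma_0},\qquad I=\int_{\R}K(\sigma_0+it)\,dt.
\]
Integrals with respect to $t$ are taken on the line $\sigma=\sigma_0$ unless we say otherwise.

\begin{proposition}\label{prop:freq}
Assume {\rm(W)} or {\rm(R)}, with $N\ge2$ and $y/\log N$ sufficiently large. There are $B\ge1$, $h\in(0,\frac12]$, and a compact set $\cT\subset\R$ with these properties.
\begin{enumerate}[\rm(a)]
\item $|F(s)|\le B$ and $(F'/F)(s)\ll H/(\sigma-1)$ for $\sigma_0\le\sigma\le2$.
\item $|I|\ge BN^{-O(1)}$, $\int_{\R}|K|\,dt\le BN^{O(1)}$, and $\int_{\R\setminus\cT}|K|\,dt\le\frac13|I|$.
\item $\cT$ is covered by $N^{O(1)}$ intervals of length $1/y$. Every $\phi\in\cT$ satisfies $|\phi|\le N^{O(1)}$ and $|F(\sigma_0+i\phi)|\ge BN^{-O(1)}$.
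\item In case {\rm(W)} with $N\le y^{\kappa/10}$, every $\phi\in\cT$ satisfies $\phi\ll N$, and also $\phi\ll N^{28/(3\kappa)}/y$ if $f$ is real.
\end{enumerate}
\end{proposition}

\begin{proof}
Perron's formula and an integration by parts give
\begin{equation}\label{eq:perron}
\frac1h\int_0^hS(xe^v,f)\,dv=\frac1{2\pi}\int_{\R}F(s)W(s)x^s\,dt=-\frac{ex}{2\pi y}I.
\end{equation}
For $\frac12\le\sigma\le2$, both $W$ and $W'$ are $\ll w(t):=\min\{(1+|t|)^{-1},h^{-1}(1+|t|)^{-2}\}$. Hence, on the line $\sigma=\sigma_0$,
\begin{equation}\label{eq:K}
K\ll w(t)|F|(1+|F'/F|).
\end{equation}
In both cases we take $\cT=\{t\in[-T,T]\colon|F(\sigma_0+it)|\ge\eta B\}$, where $h^{-1}$, $\eta^{-1}$, and $T$ are at most $N^{O(1)}$. In particular $h\ge1/x$ and $\sum_{j\in\Z}w(j)\ll\log N$.

\emph{Case {\rm(W)}.} Let $B=\max\{y^\kappa,\sum|f(n)|n^{-\sigma_0}\}\asymp y^\kappa$, so that (a) holds. Let $h$ be a small constant multiple of $N^{-4\kappa^2}$. Lemma~\ref{lem:short} and \eqref{eq:perron} give $|I|\gg B/N$. By \eqref{eq:b3} and \eqref{eq:K},
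\begin{equation}\label{eq:unit}
\int_j^{j+1}|K|\,dt\ll Bw(j).
\end{equation}
Thus $\int_{\R}|K|\,dt\ll B\log N$, and the range $|t|>T$ contributes $\ll B/(hT)$. The coefficients of $F^{9/16}$ lie in $\Cw(9\kappa/16)$, so \eqref{eq:b3} gives $\int_j^{j+1}|F|^{9/8}dt\ll B^{9/8}/y$. The integral of $|F|^2$ over the part of $[j,j+1]$ where $|F|<\eta B$ is therefore $\ll\eta^{7/8}B^2/y$. It follows that
\[
\int_{\R\setminus\cT}|K|\,dt\ll B\eta^{7/16}\log N+\frac B{hT}.
\]
We get (b) by taking $\eta$ to be a small constant multiple of $N^{-7/3}$ and $T$ a large constant multiple of $N/h$.

Since $F'/F\ll y$, we have $|F|\gg\eta B$ within distance $1/y$ of $\cT$. By \eqref{eq:b3}, a $1/y$-separated subset of $\cT$ then has $\ll T\eta^{-2}$ points. This proves (c).

Suppose that $N\le y^{\kappa/10}$ and that $t_1,t_2\in\cT$ are distinct. By \eqref{eq:b4},
\[
y^{1/15}\le yN^{-28/(3\kappa)}\ll|\zeta(\sigma_0+i(t_1-t_2))|\ll|t_1-t_2|^{-1}+\log N.
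\]
As $y$ is large, $|t_1-t_2|\ll N^{28/(3\kappa)}/y\le1$. For $\phi\in\cT$, (b) and \eqref{eq:unit} now give $B/N\ll\int_{\cT}|K|\,dt\ll B/(1+|\phi|)$. If $f$ is real, we may also take $t_1=\phi$ and $t_2=-\phi$. This proves (d).

\emph{Case {\rm(R)}.} Let $Q=\log\CC$, so that $y\le Q$ and $\log N\ge Q/\log Q$. By \cite[(2.1) and Lemmas 2.1--2.3]{ST}, we have $|a_f(n)|\le mn^{\theta_m}$ with $\theta_m<\frac12$, and
\[
\sum_{n\ge1}\frac{|a_f(n)|^2\Lambda(n)}{n^\sigma}\ll\frac1{\sigma-1}+Q\ll Q\qquad(\sigma\ge\sigma_0).
\]
Hence $F'/F\ll(Q/(\sigma-1))^{1/2}$ for $\sigma_0\le\sigma\le2$, and (a) holds with $B=\sum|f(n)|n^{-\sigma_0}$. Next,
\[
\log\sum_{n\ge1}\frac{|f(n)|^2}{n^{\sigma_0}}\le\sum_{n\ge2}\frac{|a_f(n)|^2\Lambda(n)}{n^{\sigma_0}\log n}\ll\sqrt Q+\frac Q{\log Q}\ll\log N.
\]
The first inequality holds for every multiplicative function \cite[Lemma 3.1]{Sound}, and for the second we split the sum at $\sqrt Q$. Since $y\le N^{O(1)}$, the Cauchy--Schwarz inequality gives $B\le N^{O(1)}$ and $\sum_{x<n\le e^hx}|f(n)|\le h^{1/2}xN^{O(1)}$. So $|I|\gg y/N\ge BN^{-O(1)}$ if $h^{-1}$ is a large fixed power of $N$. By \eqref{eq:K}, $|K|\le w(t)|F|N^{O(1)}$. Thus (b) holds if $\eta^{-1}$ and $T$ are large fixed powers of $N$, and (c) holds because $Ty\le N^{O(1)}$.
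\end{proof}

\section{$L$-function estimates}\label{sec:L}

\subsection{Notation and convexity bounds}
Let $\delta>0$ be sufficiently small in terms of $\kappa$, $A_0$, and $m$, and put
\[
r_0=\frac{\log N}{\delta^2y}.
\]
In this section we assume (W) or (R), and also that $r_0\le\frac14$. Then Proposition~\ref{prop:freq} applies. We fix $c_0$, independently of $\delta$, so that $|\phi|+1\le N^{c_0}$ on $\cT$. Finally, we assume \eqref{eq:growth}.

For the $L$-functions in Theorems \ref{thm:main} and \ref{thm:aut},
\begin{equation}\label{eq:convex}
\text{\eqref{eq:growth} holds with some }A\ll1+\frac{\log\CC}{\log x}.
\end{equation}
Indeed, $L(\frac32+it,\pi)\ll1$, so the functional equation gives $L(-\frac12+it,\pi)\ll\CC(1+|t|)^m$. The Phragm\'en--Lindel\"of principle extends this bound to $\sigma\ge-\frac12$, and $N^{c_0}\le x$.

We use the two-constants theorem in the following form.

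\begin{lemma}\label{lem:two}
Let $G$ be holomorphic on the half-disc $|s-s_1|\le R$, $\re(s)\le\re(s_1)$, and let $k\ge0$. If $|G|\le M$ on the diameter and $|G|\le Me^k$ throughout, then at interior points
\[
|G(s)|\le M\exp\Big(\frac{4k}\pi\cdot\frac{R\re(s_1-s)}{R^2-|s-s_1|^2}\Big).
\]
\end{lemma}

\begin{proof}
The function $\log|G|$ is subharmonic, and the harmonic measure of the semicircle at $s$ is $\frac2\pi\arctan\frac{2R\re(s_1-s)}{R^2-|s-s_1|^2}$.
\end{proof}

For $\phi\in\cT$ and $0<r\le\frac5{16}$, let $\tau_\phi(r)$ be the least $\tau\ge0$ such that
\[
|F(s)|\le Be^{\tau(\sigma_0-\sigma)}\qquad\text{whenever }|s-\sigma_0-i\phi|\le r\text{ and }\sigma\le\sigma_0.
\]
This is nondecreasing in $r$. Lemma~\ref{lem:two} with $R=\frac13$ gives
\begin{equation}\label{eq:top}
\tau_\phi(\tfrac5{16})\le32Ay.
\end{equation}

\subsection{Large partial sums force growth}

\begin{proposition}\label{prop:growth}
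There is $\phi\in\cT$ with $\tau_\phi(r_0)\ge(1-\delta)y$.
\end{proposition}

\begin{proof}
Suppose not. Put
\[
\lambda=\frac{r_0}4,\qquad a=\frac{\delta y}{2\lambda},\qquad E=a\lambda^2=\frac{\log N}{8\delta},\qquad G_v(s)=\sqrt{a/\pi}\,e^{a(s-\sigma_0-iv)^2}.
\]
Note that $1\le\lambda y\ll E^2$. Let $\mathcal V$ be the set of real numbers within $\lambda$ of $\cT$. Its measure is at most $\lambda N^{O(1)}$, by Proposition~\ref{prop:freq}(c). The function $\omega(t)=\int_{\mathcal V}G_v(\sigma_0+it)\,dv$ takes values in $[0,1]$ and equals $1+O(e^{-E})$ on $\cT$. As $\delta$ is small, Proposition~\ref{prop:freq}(b) gives
\begin{equation}\label{eq:lower}
\Big|\int_{\mathcal V}\int_{\R}KG_v\,dt\,dv\Big|=\Big|\int_{\R}K\omega\,dt\Big|\ge\tfrac12|I|\ge BN^{-O(1)}.
\end{equation}

Fix $v\in\mathcal V$ and write $d=\sigma_0-\sigma$. The rectangle $0\le d\le\lambda$, $|t-v|\le\lambda$, together with its $1/y$-neighborhood, lies within $r_0$ of $\sigma_0+i\phi$ for some $\phi\in\cT$. By our supposition and Cauchy's estimate, $K\ll yBe^{-\delta yd}$ on the rectangle. Since $\delta y=2a\lambda$, we have there
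\[
KG_v\ll yB\sqrt a\,e^{-2a\lambda d+ad^2-a(t-v)^2}\le yB\sqrt a\,e^{-a\lambda d-a(t-v)^2}.
\]
This is at most $yB\sqrt a\,e^{-E}$ on the left, top, and bottom sides, to which we move the part $|t-v|\le\lambda$ of the inner integral. On the rest of the line, $K\ll yBH$ and $G_v$ has mass $\ll e^{-E}$. As $\lambda\sqrt a=\sqrt E$, the inner integral is $\ll yB(\sqrt E+H)e^{-E}\ll yBEe^{-E}$. The left side of \eqref{eq:lower} is therefore at most $BN^{O(1)}E^3e^{-E}$. Since $e^E=N^{1/(8\delta)}$, this is a contradiction for small $\delta$.
\end{proof}

\subsection{Few zeros limit growth}
Fix $\phi$ as in Proposition~\ref{prop:growth}, and write $s_0=\sigma_0+i\phi$ and $\tau=\tau_\phi$. Let $n(r)$ be the number of zeros of $F$ with $|\rho-s_0|\le r$. Every zero has $\re\rho\le1$, so
\begin{equation}\label{eq:nZ}
Z_\phi(ry)\ge n(r).
\end{equation}
For $r_0\le r\le\frac14$, the function
\[
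g_r(s)=\sum_{|\rho-s_0|\le r}\frac1{s-\rho}-\frac{F'}F(s)
\]
is holomorphic on $|s-s_0|\le r$. By Proposition~\ref{prop:freq}(a),
\begin{equation}\label{eq:right}
g_r(s)=\sum_{|\rho-s_0|\le r}\frac1{s-\rho}+O\Big(\frac H{\sigma-1}\Big)\ll\frac{n(r)+H}{\sigma-1}\qquad(\sigma_0\le\sigma\le2).
\end{equation}

\begin{lemma}\label{lem:g}
Let $r_0\le r\le\frac14$.
\begin{enumerate}[\rm(a)]
\item If $|s-s_0|\le(1-\delta)r$, then $g_r(s)\ll_\delta\tau(5r/4)$.
\item If $0<r'\le r$, $M\ge0$, and $\re g_r\le M$ on $|s-s_0|\le r'$, then $\tau(r')\le2M$.
\item There is a point $s$ with $|s-s_0|\le r_0$ and $\re g_r(s)\ge\frac12(1-\delta)y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Landau's lemma \cite[Lemma 6.3]{MV} states that if $|F|\le e^M|F(s_0)|$ on $|s-s_0|\le5r/4$, then $g_r\ll_\delta M/r$ on $|s-s_0|\le(1-\delta)r$. By Proposition~\ref{prop:freq}(c), we may take $M=\frac54r\tau(5r/4)+O(\log N)$. Since $r\tau(5r/4)\ge r_0y/2\ge\log N$, this proves (a).

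For (b), write $F=Pe^{-G}$ on $|s-s_0|\le r$, where $P(s)=\prod_{|\rho-s_0|\le r}(s-\rho)$ and $G'=g_r$. Let $d\ge0$, and let $s_\pm=\sigma_0\pm d+it$ lie within $r'$ of $s_0$. Then $|P(s_-)|\le|P(s_+)|$, so
\[
|F(s_-)|\le|F(s_+)|\exp\Big(\int_{-d}^d\re g_r(\sigma_0+u+it)\,du\Big)\le Be^{2Md}.
\]
Part (c) follows from (b) and Proposition~\ref{prop:growth}.
\end{proof}

From now on let $b=4/\pi+4\delta$.

\begin{proposition}\label{prop:step}
Let $r_0\le r\le\frac14$, $D\ge n(r)+H$, and $k\ge1/\delta$. If $r\tau(5r/4)\le32Dke^k$, then
\[
g_r(s)\ll_\delta\frac{Dk}r\exp\Big(\frac{bk}r\max\{0,\sigma_0-\sigma\}\Big)\qquad(|s-s_0|\le\delta r).
\]
\end{proposition}

\begin{proof}
Let $s_1=s_0+r/k$ and $R=(1-2\delta)r$. By \eqref{eq:right}, $g_r\ll Dk/r$ for $\re(s_1)\le\sigma\le2$. By Lemma~\ref{lem:g}(a), $g_r\ll_\delta Dke^k/r$ for $|s-s_1|\le R$. Now apply Lemma~\ref{lem:two}. If $|s-s_0|\le\delta r$, then $|s-s_1|\le2\delta r$, and so
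\[
\frac4\pi\cdot\frac R{R^2-|s-s_1|^2}\le\frac4\pi\cdot\frac{1-2\delta}{(1-4\delta)r}\le\frac br.
\]
Since $\re(s_1-s)=\sigma_0-\sigma+r/k$, the result follows.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We prove (i) and (ii) assuming (W) or (R), together with \eqref{eq:growth} and $A\ge c_1$. We take $\delta$ small in terms of $\epsilon$ as well, and then $c_1$ and $c_2$ large in terms of $\delta$. If $r_0>\frac14$, the range in (i) is empty and the range in (ii) has logarithmic measure at most $2\log(1/\delta)$, so $\phi=0$ will do. We may therefore use the notation and results of Section~\ref{sec:L}.

\subsection{Every radius}
The next lemma is a local form of Fej\'er's bound for a nonnegative function of exponential type in terms of its integral.

\begin{lemma}\label{lem:fejer}
Let $\Delta=2\pi/(b+\delta)$, and let $X$ be a positive odd multiple of $\Delta/2$. Let $\nu$ be holomorphic with $|\nu(t)|\le Me^{b|\im t|}$ on the rectangle $|\re t|\le X$, $|\im t|\le X/2$. If $\nu\ge0$ on $[-X,X]$, then
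\[
\Delta\,\nu(0)\le\int_{-X}^X\nu(t)\,dt+O(MXe^{-\delta X/4}).
\]
\end{lemma}

\begin{proof}
Let $G(t)=\nu(t)e^{-\delta t^2/X}$. Integration around the rectangle gives
\[
\Delta\,\nu(0)\le\Delta\sum_{|j\Delta|<X}G(j\Delta)=\frac1{2i}\oint G(t)\cot(\pi t/\Delta)\,dt.
\]
On the upper and lower halves of the boundary, $\cot(\pi t/\Delta)=\mp i+O(e^{-(b+\delta)|\im t|})$. By Cauchy's theorem, the main terms contribute $\int_{-X}^XG\le\int_{-X}^X\nu$. In the error term the integrand is
\[
\ll M\exp\Big(-\delta|\im t|+\frac\delta X\big((\im t)^2-(\re t)^2\big)\Big)\le Me^{-\delta X/4}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of {\rm(i)}]
Let $k=\log A$ and $r=L/y$. We may assume that $n(r)\le L/k$. By \eqref{eq:top}, Proposition~\ref{prop:step} applies with $D=2L/k$. Thus $G(z)=y^{-1}g_r(s_0+rz/k)$ satisfies
\[
G(z)\ll_\delta e^{b\max\{0,-\re z\}}\qquad(|z|\le\delta k).
\]
In particular $G'\ll_\delta1$ on the unit disc. By Lemma~\ref{lem:g}(c), $\re G\ge\frac12(1-\delta)$ at some point of modulus at most $kr_0/r\le1/(\delta^2c_2)$. We can therefore fix $\theta=\theta(\delta)\in(0,1)$ so that $\re G(\theta)\ge\frac12-\delta$ whenever $c_2\ge1/(\delta^2\theta)$.

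Let $z_\rho=k(\rho-s_0)/r$. By \eqref{eq:right}, there is $\xi\ll1/(\theta c_2)$ such that
\begin{equation}\label{eq:poisson}
\Big|\re G(\theta+it)-\frac kL\sum_{|\rho-s_0|\le r}\re\frac1{\theta+it-z_\rho}\Big|\le\xi\qquad(t\in\R).
\end{equation}
We may assume that $\xi\le1$. Define
\[
\nu(t)=\xi+\tfrac12\Big(G(\theta+it)+\overline{G(\theta+i\bar t)}\Big).
\]
For complex $|t|\le\delta k-1$, this is holomorphic and $\ll_\delta e^{b|\im t|}$. Also $\nu(0)\ge\frac12-\delta$. Each summand in \eqref{eq:poisson} is positive and has integral $\pi$. Hence $\nu\ge0$ on the real axis, and Lemma~\ref{lem:fejer} gives
\[
\frac{\pi(1-2\delta)}{4/\pi+5\delta}\le\frac{\pi k\,n(r)}L+4X\xi+O_\delta(Xe^{-\delta X/4}),
\]
provided that $2X\le\delta k-1$. Choose $X=X(\delta)$ so that the last term is at most $\delta$. Then choose $c_1$ so that $2X\le\delta k-1$, and $c_2$ so that $4X\xi\le\delta$. We obtain $n(r)\ge(\frac\pi4-O(\delta))L/k$, and (i) follows from \eqref{eq:nZ}.
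\end{proof}

\subsection{Most radii}

\begin{proof}[Proof of {\rm(ii)}]
We measure sets of radii by $dr/r$. Call $r\in[r_0,\frac14]$ \emph{sparse} if $n(r)\le ry/\pi$. Radii in this interval that are not sparse satisfy (ii), and $[(\log N)/y,r_0]$ has measure $O_\delta(1)$.

\emph{Step 1: reduction to bounded growth.} Suppose that $r$ is sparse, $k\ge1/\delta$, and $\tau(5r/4)\le32ye^k$. Proposition~\ref{prop:step} with $D=ry$ and Lemma~\ref{lem:g}(b) give $\tau(r/k)\ll_\delta ky$. So there is $k_*=k_*(\delta)\ge2^{1/\delta}$ such that, for sparse $r$ and $k\ge k_*$,
\begin{equation}\label{eq:descent}
\tau(5r/4)\le32ye^k\quad\Longrightarrow\quad\tau(r/k)\le32ye^{k^\delta}.
\end{equation}

Let $k_j=(\log A)^{\delta^j}$. We construct radii $R_0>R_1>\cdots$ with $\tau(5R_j/4)\le32ye^{k_j}$, starting from $R_0=\frac14$ by \eqref{eq:top}. Stop if $k_j<k_*$ or if no sparse radius is at most $R_j$. Otherwise choose a sparse $r\le R_j$ such that $(\frac32r,R_j]$ contains no sparse radius, and put $R_{j+1}=4r/(5k_j)$. By \eqref{eq:descent}, this has the required property.

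The sparse radii in $(R_{j+1},R_j]$ have measure at most $\log(2k_j)\le(1+\delta)\log k_j$. The process stops at some radius $R$, and the sparse radii exceeding $R$ have measure at most
\[
\frac{1+\delta}{1-\delta}\log\log A.
\]
If any sparse radii remain, then $\tau(5R/4)\ll_\delta y$. We assume this from now on.

\emph{Step 2: radii below $R$.} Let $\theta=\theta(\delta)>0$ be small. The interval $[\theta R,R]$ has measure $O_\delta(1)$, so we consider $r_0\le r\le\theta R$. By Lemma~\ref{lem:g}(a) and Cauchy's estimate, $g_{r/\theta}$ varies by $O_\delta(\theta y)$ on $|s-s_0|\le2r$. By Lemma~\ref{lem:g}(c), its real part is at least $(\frac12-\delta)y$ there. Let $s_1=s_0+r_0$. Since $H/r_0\le2\delta^2y$, \eqref{eq:right} gives
\begin{equation}\label{eq:dense}
\sum_{|\rho-s_0|\le r/\theta}\re\frac1{s_1+it-\rho}\ge\Big(\frac12-2\delta\Big)y\qquad(|t|\le r).
\end{equation}

Integrate \eqref{eq:dense} over $|t|\le(1-\delta)r$. A zero with $|\rho-s_0|\le r$ contributes at most $\pi$. Any other zero has $|s_1-\rho|>r$, so that $|s_1+it-\rho|\ge\delta|s_1-\rho|$. Therefore
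\[
(1-5\delta)ry\le\pi n(r)+\frac{2r}{\delta^2}M(r),\qquad M(r):=\sum_{r<|\rho-s_0|\le r/\theta}\re\frac1{s_1-\rho}.
\]
Each zero occurs in $M(r)$ for a set of $r$ of measure $\log(1/\theta)$. By \eqref{eq:right} and Lemma~\ref{lem:g}(a),
\[
\int_{r_0}^{\theta R}M(r)\frac{dr}r\le\log(1/\theta)\big(\re g_R(s_1)+O(y)\big)\ll_\delta y.
\]
Hence $M(r)\le\delta^3y$, and so $\pi n(r)\ge(1-7\delta)ry$, outside a set of measure $O_\delta(1)$.

Altogether, the excluded radii have measure at most $\frac{1+\delta}{1-\delta}\log\log A+O_\delta(1)$. This is at most $(1+\epsilon)\log\log A$ when $c_1$ is large.
\end{proof}

\subsection{Conclusion of the proofs}

\begin{proof}[Proof of Theorems \ref{thm:main}, \ref{thm:aut}, and \ref{thm:gen}]
Case (W) of the above, with Proposition~\ref{prop:freq}(c) and (d), is Theorem~\ref{thm:gen}. In the other two theorems, \eqref{eq:convex} shows that \eqref{eq:growth} holds with $CA$ in place of $A$, where $1\le C\ll1$. Apply the above with $CA$ and $\epsilon/4$. For large $c_1$ we have $\log(CA)\le(1+\epsilon/4)\log A$, and the theorems follow on doubling $c_2$.
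\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cusp}]
By Deligne's bound we may take $m=\kappa=2$ and $A_0\ll1$, and $\CC\asymp k^2$. Apply Theorem~\ref{thm:main}(i) with $N=(\log x)^{1/5}$ and $L=\frac15\log x$. The coefficients are real, so $\phi\ll(\log x)^{-1/15}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:few}]
Fix $\delta$ as in Section~\ref{sec:L}. Put $N=(u/D)^{c_3u}$, and suppose that the bound fails, so that (W) holds. Let $\ell=\log(3+r\log(\CC x)/D)$. Then $u/D\le e^\ell$, so $\log N\le c_3ry$. Thus $r_0\le\delta r$ if $c_3\le\delta^3$. We have $n(r)+1\le D$. By \eqref{eq:convex} and \eqref{eq:top}, Proposition~\ref{prop:step} applies with some $k\asymp\ell$. Together with Lemma~\ref{lem:g}(c), it gives $y\ll(Dk/r)e^{bkr_0/r}$. In other words,
\[
u/D\ll e^{O((\log N)/u)}=(u/D)^{O(c_3)}.
\]
This is impossible if we take $c_3$ small and then $c_4$ large, which also ensures that $N\ge2$.
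\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}

We begin with a model for a multiplicative function whose mean value up to $e^{Yv}$ is proportional to $\max\{0,1-v\}^3$, in the spirit of the integral equations in \cite{GSspec}. We deform the model so that its zeros have a prescribed density, and then we transfer it to the primes. The transfer resembles the constructions of Helson zeta functions in \cite{BR,Seip}.

\subsection{A model}
Let $\mu(v)=3(1-v)^2$ on $[0,1]$ and $\mu(v)=0$ elsewhere. Put
\[
E_\infty(z)=1-\int_0^1\mu(v)e^{-zv}dv=\frac{z^3-3z^2+6z-6+6e^{-z}}{z^3}=z\int_0^1(1-v)^3e^{-zv}dv.
\]
Since $\mu$ is a probability density, the only zero of $E_\infty$ with $\re z\ge0$ is a simple zero at $0$.

\begin{lemma}\label{lem:model}
For $\re z>0$ we have $(E_\infty'/E_\infty)(z)=\int_0^\infty\psi(v)e^{-zv}dv$, where
\[
\min\{1,v\}\ll\psi(v)\le1.6.
\]
\end{lemma}

\begin{proof}
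Let $\psi$ be the continuous nonnegative solution of $\psi(v)=v\mu(v)+(\mu*\psi)(v)$ obtained by iteration. It has the stated Laplace transform. For large $\re z$, that transform equals $P'(z)/P(z)-3/z+O(|z|^{-3}e^{-\re z})$, where $P(z)=z^3-3z^2+6z-6$. Hence
\[
\psi(v)=\sum_{P(\zeta)=0}(e^{\zeta v}-1)\qquad(0\le v\le1).
\]
The only real root of $P$ lies in $(\frac32,2)$ and the product of the roots is $6$, so all roots have modulus less than $2$. Their first four power sums are $3$, $-3$, $-9$, $9$. Thus $\psi'(0)=3$, and on $[0,1]$
\[
\psi(v)\le3v-\tfrac32v^2-\tfrac32v^3+\tfrac38v^4+3(e^2-7)v^5\le1.6.
\]
The integral equation shows that $\psi>0$ on $(0,\infty)$. For $v>1$ it expresses $\psi(v)$ as a weighted average of $\psi$ over $[v-1,v]$. So $\psi\le1.6$ everywhere, and $\psi\ge\min_{[1,2]}\psi>0$ on $[1,\infty)$.
\end{proof}

\subsection{Prescribing the density of zeros}
Consider a finite sum
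\[
\nu(t)=\alpha-2\sum_jm_j\re\frac1{it-w_j},\qquad\re w_j<0,\quad m_j>0.
\]
We call $\nu$ \emph{admissible} if $\nu>0$ on $\R$, $\nu(0)=1$, the ratios of the $m_j$ are rational, and the weighted set of the $w_j$ is invariant under conjugation. Note that $\alpha\ge1$. We let $Y\to\infty$ through values for which every $Ym_j$ is an integer. Constants in the next lemma may depend on $\nu$.

\begin{lemma}\label{lem:EY}
For admissible $\nu$ and large $Y$, there are entire functions $E_Y$ with these properties.
\begin{enumerate}[\rm(a)]
\item $E_Y\to E_\infty$ locally uniformly, $E_Y(0)=0$, $E_Y(Y)\to1$, and $E_Y(z)/z\ll e^{\alpha\max\{0,-\re z\}}$.
\item For $\re z>0$ we have $(E_Y'/E_Y)(z)=\int_0^\infty\psi_Y(v)e^{-zv}dv$, where $0\le\psi_Y\le2$.
\item The zero-counting measure of $w\mapsto E_Y(Yw)$, divided by $Y$, converges vaguely to the sum of $\nu(t)\,dt/2\pi$ on the axis $w=it$ and masses $m_j$ at the $w_j$.
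\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Construction.} Let
\[
\Theta(w)=e^{-\alpha Yw}\prod_j\Big(\frac{1-w/w_j}{1+w/\overline{w_j}}\Big)^{Ym_j},\qquad V=-\frac{\Theta'}{Y\Theta}.
\]
Then $|\Theta|=1$ on the imaginary axis, and $|\Theta(w)|\le e^{\alpha Y|\re w|}$ to its left. The rational function $V$ is independent of $Y$, tends to $\alpha$ at infinity, and satisfies $V(it)=\nu(t)$. So there are $\eta,c\in(0,1)$ such that $V$ is bounded and $\re V\ge c$ on $\Omega=\{|\re w|\le2\eta(1+|\im w|)\}$. Integrating horizontally gives
\begin{equation}\label{eq:Theta}
|\Theta(w)|^{\pm1}\le e^{-cY|\re w|}\qquad(w\in\Omega,~\pm\re w\ge0).
\end{equation}
As $V(0)=1$, we have $\Theta(z/Y)\to e^{-z}$ locally uniformly. If $P_Y$ is the cubic Taylor polynomial of $\Theta$ at $0$, then $P_Y(z/Y)\to1-z+z^2/2-z^3/6$ coefficientwise.

The curves $\Gamma_\pm=\{\re w=\pm\eta(1+|\im w|)\}$, oriented upward, cut the plane into regions $U_-$, $U_0$, $U_+$ from left to right. Put
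\[
J_+=\log(1-\Theta/P_Y),\qquad J_-=\log(1-P_Y/\Theta).
\]
By \eqref{eq:Theta}, $J_\pm$ is holomorphic and $\ll e^{-c'Y(1+|w|)}$ within distance $\eta/4$ of $\Gamma_\pm$, for some $c'>0$. Define
\[
\mathcal H(w)=\frac1{2\pi i}\int_{\Gamma_-}\frac{J_-(\zeta)}{\zeta-w}d\zeta-\frac1{2\pi i}\int_{\Gamma_+}\frac{J_+(\zeta)}{\zeta-w}d\zeta.
\]
By moving the contours, we see that the restrictions $\mathcal H_-$, $\mathcal H_0$, $\mathcal H_+$ to the three regions continue across the curves, with $\mathcal H_\pm=\mathcal H_0+J_\pm$ near $\Gamma_\pm$. We may also arrange that $|\zeta-w|\gg1$, in which case $(\zeta-w)^{-2}=w^{-2}+O((1+|\zeta|)^3|w|^{-3})$. Hence, uniformly on the closure of each region,
\begin{equation}\label{eq:H}
\mathcal H(w)\ll e^{-c'Y},\qquad\mathcal H'(w)=\frac{h_Y}{w^2}+O\Big(\frac{e^{-c'Y}}{|w|^3}\Big),
\end{equation}
with a single constant $h_Y\ll e^{-c'Y}$. The jump relations show that
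\[
\mathcal G=\begin{cases}\Theta e^{\mathcal H}&\text{on }U_-,\\(\Theta-P_Y)e^{\mathcal H}&\text{on }U_0,\\-P_Ye^{\mathcal H}&\text{on }U_+\end{cases}
\]
is entire. It is real on the real axis by symmetry, and it vanishes to order at least $4$ at $0$. Let $\ell_Y\to\frac16$ be the leading coefficient of $-P_Y(z/Y)$, and put
\[
E_Y(z)=\frac{\mathcal G(z/Y)}{\ell_Yz^3}.
\]
Part (a) follows from \eqref{eq:H} and the stated properties of $\Theta$ and $P_Y$.

\emph{Proof of {\rm(b)}.} If $\re z\ge0$ and $z/Y\in\Omega$, then $\Theta(z/Y)$ and its derivative in $z$ are $O(1)$. With \eqref{eq:H}, this shows that, uniformly in $Y$, for $\re z\ge0$ and large $|z|$,
\[
E_Y(z)\asymp1,\qquad\frac{E_Y'}{E_Y}(z)=\frac{\xi_Y}{z^2}+O(|z|^{-3}),\qquad\text{where }\xi_Y\to3.
\]
By Hurwitz's theorem, the only zero of $E_Y$ with $\re z\ge0$ is a simple zero at $0$. Therefore
\[
\Delta_Y(z)=\frac{E_Y'}{E_Y}(z)-\frac{E_\infty'}{E_\infty}(z)-\frac{\xi_Y-3}{(z+1)^2}
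\]
is holomorphic for $\re z\ge0$, is uniformly $\ll(1+|z|)^{-3}$ there, and tends to $0$ pointwise. It is the Laplace transform of the real function $d_Y(v)=\frac1{2\pi}\int_{\R}\Delta_Y(it)e^{itv}dt$, which vanishes for $v\le0$. By dominated convergence, $d_Y$ and $d_Y'$ tend to $0$ uniformly. Thus, uniformly in $v>0$,
\[
\psi_Y(v)=\psi(v)+(\xi_Y-3)ve^{-v}+d_Y(v)=\psi(v)+o(\min\{1,v\}),
\]
and (b) follows from Lemma~\ref{lem:model}.

\emph{Proof of {\rm(c)}.} Let $u=Y^{-1}\log|\Theta|$ on the left half-plane and $u=0$ on the right; this does not depend on $Y$. The subharmonic functions $Y^{-1}\log|\mathcal G|$ are locally uniformly bounded above. By \eqref{eq:Theta} and \eqref{eq:H}, they converge to $u$ almost everywhere. Such a sequence is precompact in $L^1_{\rm loc}$ \cite[Theorem 4.1.9]{Hor}, so it converges to $u$ in $L^1_{\rm loc}$. The Riesz measures therefore converge to that of $u$. This is the measure in (c), because the normal derivative of $u$ jumps by $\nu(t)$ at $it$.
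\end{proof}

\subsection{Passing to the primes}

\begin{proposition}\label{prop:transfer}
Let $\nu$ be admissible and $0<\delta\le\frac12$. For large $Y$, there are a real completely multiplicative $f\in\Cw(1)$, with $A_0$ absolute, and a number $x$ with $(1-\delta)Y\le\log x\le Y$, such that:
\begin{enumerate}[\rm(a)]
\item $|S(x,f)|\gg\delta^3x$, with an absolute implied constant;
\item $F$ is holomorphic for $\sigma>\frac35$ and has the same zeros there as $E_Y(Y(s-1))/(s-1)$;
\item $|F(s)|\le x^\alpha$ for $\sigma\ge\frac23$ and $|t|\le(\log x)^{1/3}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $M(s)=E_Y(Y(s-1))/(s-1)$ and $\chi(X)=1-\psi_Y(Y^{-1}\log X)$. Then $|\chi|\le1$, and
\[
-\frac{M'}M(s)=\int_1^\infty\chi(X)X^{-s}dX\qquad(\sigma>1).
\]
Let $X_0$ be a large absolute constant, $X_{j+1}=X_j+X_j^{3/5}$, and $I_j=(X_j,X_{j+1}]$. Since $\frac35>\frac7{12}$, Huxley's theorem \cite{Huxley} (see also \cite[Chapter 10]{IK}) gives $\sum_{p\in I_j}\log p=|I_j|(1+O(1/\log X_j))$. Define $f(p)=0$ for $p\le X_0$, and
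\[
f(p)=\int_{I_j}\chi(X)\,dX\Big/\sum_{p'\in I_j}\log p'\qquad(p\in I_j).
\]
Then $|f(p)|\le1+O(1/\log p)\le p^{1/20}$. The prime number theorem gives \eqref{eq:WR} with $\kappa=1$ and $A_0$ absolute. Moreover,
\[
\sum_{p\in I_j}\frac{f(p)\log p}{p^s}-\int_{I_j}\frac{\chi(X)}{X^s}dX\ll|s|\,|I_j|\,X_j^{-\sigma-2/5}.
\]
This is summable for $\sigma>\frac35$, as is the contribution of the higher prime powers to $F'/F$. So $G=F/M$ is holomorphic and nonzero for $\sigma>\frac35$, which proves (b).

We also get $G'/G\ll|s|$ for $\sigma\ge\frac23$, and $|G(2)|\asymp1$ by Lemma~\ref{lem:EY}(a), both with absolute constants. Hence $|G(1)|\asymp1$, and $F(s)\ll_\nu Y\exp(\alpha Y/3+O(1+t^2))$ for $\frac23\le\sigma\le2$. Since $F$ is bounded for $\sigma\ge2$, (c) holds whenever $Y/2\le\log x\le Y$.

By \eqref{eq:b2}, the functions $s_Y(v)=e^{-Yv}S(e^{Yv},f)/G(1)$ are uniformly bounded. For fixed $z>0$,
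\[
\int_0^\infty s_Y(v)e^{-zv}dv=\frac{F(1+z/Y)}{(Y+z)G(1)}\longrightarrow\frac{E_\infty(z)}z=\int_0^1(1-v)^3e^{-zv}dv.
\]
The functions $e^{-zv}$ span a dense subspace of $L^1(0,\infty)$. Therefore $\int_{1-\delta}^1s_Y(v)\,dv\to\delta^4/4$, and (a) holds with $x=e^{Yv}$ for some $v\in[1-\delta,1]$.
\end{proof}

\subsection{The extremal densities}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $\delta$ be small in terms of $\epsilon$. We apply Proposition~\ref{prop:transfer} to three admissible functions $\nu$, each with $\alpha\le A$, and count zeros by Lemma~\ref{lem:EY}(c).

For (c), take $\nu=1$, with no $w_j$. For each fixed $r'\le\frac14$ there are $(r'/\pi+o(1))Y$ zeros with $|\rho-1|\le r'$. By monotonicity this holds uniformly for $r'\in[r,\frac14]$.

For (a) and (b), we construct a function
\begin{equation}\label{eq:nu1}
\nu_1(t)=\alpha_1-2\int\re\frac1{it-w}\,dm(w)\ge0,\qquad\alpha_1\le A/2,
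\end{equation}
where $m$ is a positive measure on the left half-plane, invariant under conjugation. In each case the integral is a limit, uniformly in $t\in\R$, of symmetric Riemann sums with rational weights. Replacing it by such a sum, adding a small constant, and dividing by the value at $0$ gives admissible functions uniformly as close as we wish to $\nu_1/\nu_1(0)$, with $\alpha$ close to $\alpha_1/\nu_1(0)$. Let $a=(1+\delta)r$.

\emph{Proof of {\rm(a)}.} Let $a'=(1+2\delta)r$ and
\[
\nu_0(t)=\Big(\frac{\sin(kq(t))}{kq(t)}\Big)^2,\qquad q(t)=\operatorname{artanh}(t/a').
\]
On the disc $|t|<a'$ we have $|\im q|<\pi/4$, and so $|\nu_0|\le e^{\pi k/2}$. Substituting $q$ for $t$ gives $\int_{-a'}^{a'}\nu_0\le\pi a'/k$. Write $\nu_0(at)=\sum_jb_jt^j$, where only even $j$ occur, and put $\alpha_1=\sum_j(j+1)|b_j|$. By Cauchy's estimate, $\alpha_1\ll_\delta e^{\pi k/2}$. So $\alpha_1\le A/2$ for some $k=\frac2\pi\log A-O_\delta(1)$. On the semicircle $w=iae^{i\theta}$, $0<\theta<\pi$, let
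\[
dm=\frac a\pi\Big(\alpha_1\sin\theta-\sum_jb_j\sin((j+1)\theta)\Big)d\theta.
\]
The expression in parentheses lies between $0$ and $2\alpha_1\sin\theta$. For real $t$,
\[
a\re\frac1{iat-w}=\frac{\sin\theta}{1-2t\cos\theta+t^2}\le\frac1{\sin\theta}.
\]
The integrand in \eqref{eq:nu1} is thus uniformly bounded as a function of $\theta$, and it is equicontinuous away from the endpoints. So the Riemann sums converge uniformly, and $\nu_1$ is continuous.

For $|t|<1$, the kernel above equals $\sum_jt^j\sin((j+1)\theta)$, and orthogonality gives $\nu_1(at)=\nu_0(at)$. For $|t|>1$, the kernel is $t^{-2}$ times its value at $1/t$, so
\[
\nu_1(at)=\alpha_1(1-t^{-2})+t^{-2}\nu_0(a/t)\ge0.
\]
Hence \eqref{eq:nu1} holds, with $\nu_1(0)=1$. The points $w_j$ have modulus $a>r$. For a close enough approximation and large $Y$, the number of zeros with $|\rho-1|\le r$ is at most
\[
(1+\delta)\frac Y{2\pi}\cdot\frac{\pi a'}k=\Big(\frac\pi4+O(\delta)\Big)\frac{r\log x}{\log A}.
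\]

\emph{Proof of {\rm(b)}.} Define $k$ by $e^{ak}=\alpha_1=A/2$, and let
\[
\nu_0(t)=\frac1k\int_{-k}^k\Big(1-\frac{|\xi|}k\Big)e^{i\xi t}d\xi,\qquad\nu^*(t)=\frac1k\int_{-k}^k\Big(1-\frac{|\xi|}k\Big)e^{a|\xi|+i\xi t}d\xi.
\]
Then $\nu_0\ge0$, $\nu_0(0)=1$, $\int_{\R}\nu_0=2\pi/k$, and $|\nu^*|\le\alpha_1$. On the line $w=-a+iv$, let $dm=\frac1{2\pi}(\alpha_1-\nu^*(v))\,dv$. The Poisson kernel has Fourier transform $e^{-a|\xi|}$, so \eqref{eq:nu1} gives $\nu_1=\nu_0$.

Now restrict $m$ to a long segment $|v|\le V$. This only increases $\nu_1$, changes it arbitrarily little on $[-T,T]$, and makes the Riemann sums converge uniformly. The points $w_j$ have real part $-a<-r$. For a close enough approximation and large $Y$, the number of zeros with $\re\rho\ge1-r$ and $|\im\rho|\le T$ is at most
\[
(1+\delta)\frac Yk=(1+O(\delta))\frac{r\log x}{\log A}.\qedhere
\]
\end{proof}

\end{document}
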